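\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_K}

\title{The Euclidean minimum of $\mathbb{Q}(\sqrt[3]{\ell^{3}+1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell^3+1$ be squarefree and let $K=\Q(\sqrt[3]{\ell^3+1})$. In 1998
Cavallar and Lemmermeyer conjectured a polynomial formula for the Euclidean
minimum $M(K)$ when $\ell$ is even. We prove their formula for every such
$\ell$ prime to $3$, find its counterpart for odd $\ell$, and show that the
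minimum is isolated and is attained on a single class. When $3$ divides
$\ell$ the formula never holds, and $M(K)$ is asymptotic to
$0.0183\ldots\ell^4$, where the constant is a cubic irrational. We also prove
that the inhomogeneous minimum of $\Z[\varepsilon]$ is rational and isolated
for almost all complex cubic units $\varepsilon$. The proofs follow the orbit
of a class under a unit and use no computer calculation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $R$ be an order in a number field $K$, and let $N$ be the absolute value
of the norm, extended by continuity to $K_\R=K\otimes\R$. Put
\[
  m_R(z)=\inf_{\gamma\in R}N(z-\gamma),\qquad M(R)=\sup_{z\in K_\R}m_R(z).
\]
The number $m_R(z)$ depends only on the \emph{class} $z+R$. We call $M(R)$ the
\emph{inhomogeneous minimum} of $R$. It is \emph{isolated} if it is not a
limit of smaller values of $m_R$. The supremum over $z\in K$ is the
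\emph{Euclidean minimum}. All our upper bounds hold on $K_\R$ and all our lower
bounds come from points of $K$, so our results apply to both minima. We write
$M(K)$ for $M(\OK)$.

Barnes and Swinnerton-Dyer~\cite{BSD} conjectured that the inhomogeneous
minimum is rational and isolated in the real quadratic case. The same question
arises for any field with infinitely many units (see
Lemmermeyer~\cite{Lemmermeyer}). Cerri~\cite{Cerri} proved that $M(K)$ is
rational when the unit rank is at least $2$, and that it is isolated if,
in addition, $K$ is not a CM field. In unit rank $1$, which includes the
complex cubic fields, both assertions are open.

Davenport~\cite{Davenport} showed that only finitely many complex cubic fields
are norm-Euclidean. Swinnerton-Dyer~\cite{SD} proved that
$M(K)\le |d_K|^{2/3}/(16\sqrt[3]{2})$ when the discriminant $d_K$ is large. He
also found the minimum of the order defined by $X^3+2nX-1$ for large $n$, and
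this is the closest precedent for our results. Cavallar and
Lemmermeyer~\cite{CL}, and later Lezowski~\cite{Lezowski}, computed the minima
of many individual cubic fields. Cavallar and Lemmermeyer conjectured that
there are exactly $58$ norm-Euclidean complex cubic fields, and Bagger, Booker,
and Trudgian~\cite{BBT} have recently proved this.

Another conjecture in~\cite{CL} concerns an infinite family. Let $\ell$ be even
with $\ell^3+1$ squarefree, and let $\theta=\sqrt[3]{\ell^3+1}$. The conjecture
is that the Euclidean minimum of $\Q(\theta)$ is attained at
$(1+\theta+\theta^2)/2$ and is given by the first and third lines
of~\eqref{eq:main} below. The ring $\Z[\theta]$ is the full ring of integers
exactly when $3\nmid\ell$, and our first theorem proves the conjecture for all
these $\ell$. It also covers odd $\ell$. The case $\ell\equiv3\pmod 4$ does not
arise, because then $4\mid\ell^3+1$.

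\begin{theorem}\label{thm:main}
Let $\ell\ge2$ be prime to $3$, and suppose that $\ell^3+1$ is squarefree. Let
$\theta=\sqrt[3]{\ell^3+1}$ and $K=\Q(\theta)$. Then
\begin{equation}\label{eq:main}
  64\,M(K)=
  \begin{cases}
    18\ell^4-9\ell^3+30\ell^2+24\ell-32 & \text{if }\ell\equiv0\pmod4,\\
    18\ell^4-9\ell^3+15\ell^2+21\ell-13 & \text{if }\ell\equiv1\pmod4,\\
    18\ell^4-9\ell^3+12\ell^2+12\ell    & \text{if }\ell\equiv2\pmod4.
  \end{cases}
\end{equation}
The minimum is attained at $\xi=(1+\theta+\theta^2)/2$ if $\ell$ is even and at
$\xi=\theta^2/2$ if $\ell$ is odd. Every $z\in K_\R$ outside $\xi+\OK$ satisfies
\[
  m_{\OK}(z)\le\Bigl(1-\frac1{9\ell^2+9\ell+6}\Bigr)M(K).
\]
\end{theorem}

For the remaining values of $\ell$ the answer has a different form.

\begin{theorem}\label{thm:three}
Let $\ell$ be a positive multiple of $3$ such that $\ell^3+1$ is squarefree,
and let $K=\Q(\sqrt[3]{\ell^3+1})$. Then $M(K)<\ell^4/20$, and
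\[
  M(K)=\frac{(1-\sigma)^3}{12}\,\ell^4+O(\ell^3),
\]
where $\sigma=0.3966\ldots$ is the real root of $2X^3-2X^2+3X-1$.
\end{theorem}

Here $\ell\ge6$, and~\eqref{eq:main} would give $M(K)>\ell^4/4$. So the
conjectured formula holds precisely when $3\nmid\ell$. The constant
$(1-\sigma)^3/12=(4\sigma^2-3\sigma+1)/24$ is irrational. Hence no polynomial
with rational coefficients gives $M(K)$ for infinitely many multiples $\ell$
of $3$.

In Theorem~\ref{thm:main} the ring of integers is generated by the unit
$\theta-\ell$. The method extends to most cubic orders that are generated by a
unit, including many in which the extremal classes are not of order $2$.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let
$a,b\in\Z$, and suppose that $X^3+aX^2+bX-1$ has a root $\eta\in(0,1)$ and two
nonreal roots. If
\[
  |a|\ge C\qquad\text{and}\qquad b-a^2/4\ge C|a|,
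\]
then $M(\Z[\eta])$ is rational and isolated. It is attained on exactly one
class if $a+b$ is even, and on exactly two classes if $a+b$ is odd. These
classes lie in $\Q(\eta)$.
\end{theorem}

By a \emph{complex cubic unit} we mean a real algebraic unit of degree $3$ with
two nonreal conjugates.

\begin{corollary}\label{cor:density}
The number of complex cubic units $\varepsilon\in(1,B]$ has order of magnitude
$B^{3/2}$ as $B\to\infty$. For all but $O(B)$ of them, $M(\Z[\varepsilon])$ is
rational and isolated.
\end{corollary}

\subsection{The plan of the proof}
Locating extremal classes through the action of a unit is a method of Cassels
and of Barnes and Swinnerton-Dyer~\cite{BSD}, which was applied to cubic fields
in~\cite{SD,CL}. We describe the orbit of a class by a sequence $(t_n)$ of real
numbers modulo $1$ that satisfies a linear recurrence. Up to a fixed factor and
a small error, the class has an element of norm $\|t_n\|\,\|t_{n+1}\|^2$ for
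each $n$, where $\|\cdot\|$ is the distance to the nearest integer. This
suggests that $t_n$ should stay as close to $1/2$ as the recurrence permits.

For Theorem~\ref{thm:main} the constant sequence $1/2$ is permitted. For any
other sequence we look at a position where $t_{n+1}$ is farthest from $1/2$.
The loss in the squared factor there outweighs every other change in the norm.
For Theorem~\ref{thm:general} we compare orbits through the translations that
bring their successive points back to a fundamental domain. Ramsey~\cite{Ramsey}
and Cardon~\cite[Section~3]{Cardon} use such a coding in real quadratic fields,
and we follow Cardon in calling the translations labels. In
Theorem~\ref{thm:three} the larger ring allows us to add $1/3$ to all the $t_n$
at once. This leads to a different extremal problem, whose solution has
period~$2$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up coordinates and labels. We evaluate the
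minimum of the class of $\xi$ in \S\ref{sec:xi} and bound all other classes in
\S\ref{sec:others}. The multiples of $3$ are the subject of \S\ref{sec:three},
and general orders are the subject of \S\ref{sec:general}. The theorems are
assembled in \S\ref{sec:proofs}, and two questions follow in
\S\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $f=X^3+aX^2+bX-1\in\Z[X]$ has a root $\eta\in(0,1)$ and two nonreal
roots $-c\pm ih$, with $h>0$. We put $K=\Q(\eta)$, $R=\Z[\eta]$,
$\varepsilon=\eta^{-1}$, and $\Delta=b-a^2/4$. The relations between roots and
coefficients give
\begin{equation}\label{eq:roots}
  c=\frac{a+\eta}{2},\qquad
  \varepsilon=c^2+h^2=b+a\eta+\eta^2,\qquad
  h^2=\Delta+\frac{a\eta}{2}+\frac{3\eta^2}{4}.
\end{equation}

\subsection{Coordinates}
The elements $\eta^{-1},1,\eta$ form a $\Z$-basis of $R$. We identify
$z=x\eta^{-1}+y+w\eta\in K_\R$ with $(x,y,w)\in\R^3$, so that $R=\Z^3$, and we
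define
\[
  U=x+\eta y+\eta^2w,\qquad V=y-c(w+\eta x),\qquad W=w-\eta x,\qquad
  Q=V^2+h^2W^2 .
\]
The real embedding sends $z$ to $\varepsilon U$. Since
$(-c+ih)^{-1}=\eta(-c-ih)$, a complex embedding sends $z$ to $V+ihW$. Hence
\begin{equation}\label{eq:norm}
  N(z)=\varepsilon\,|U|\,Q .
\end{equation}
Replacing $z$ by $\eta z$ multiplies $U$ by $\eta$ and preserves $N$. Adding an
integer to $y$ adds the same integer to $V$. With $p=1+c\eta^2$,
$q=\eta(c+\eta)$, and $r=p+q\eta=1+2c\eta^2+\eta^3$, we have
\begin{equation}\label{eq:U}
  U=px+qw+\eta V=rx+qW+\eta V .
\end{equation}
Since $q^2+\eta^2h^2=\eta r$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
  |U-rx|\le\frac{\sqrt{\eta rQ}}{h}.
\end{equation}

\subsection{Orbits and labels}\label{sec:labels}
For $z=(x,y,w)$ and $n\in\Z$, let $t_n$ be the first coordinate of $\eta^nz$.
We have $\eta z=(w,\,x-bw,\,y-aw)$, and therefore
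\begin{equation}\label{eq:orbit}
  \eta^nz=(t_n,\ t_{n+2}+at_{n+1},\ t_{n+1}),\qquad
  t_{n+2}+at_{n+1}+bt_n-t_{n-1}=0 .
\end{equation}
Thus the classes modulo $R$ correspond bijectively to the sequences in $\R/\Z$
that satisfy this recurrence. Choose $\delta_n\in[-1/2,1/2]$ with
$t_n\equiv1/2+\delta_n\pmod 1$. We call $\delta=\sup_n|\delta_n|$ the
\emph{deviation} of the class. Its \emph{labels} are the numbers
\begin{equation}\label{eq:labels}
  e_n=\delta_{n+2}+a\delta_{n+1}+b\delta_n-\delta_{n-1}.
\end{equation}
The recurrence modulo $1$ says exactly that $e_n\in(a+b)/2+\Z$ for all $n$.

\begin{lemma}\label{lem:labels}
Two classes with the same labels are equal.
\end{lemma}
\begin{proof}
The difference of the two sequences $(\delta_n)$ is a bounded solution on $\Z$
of the linear recurrence with characteristic polynomial $f$. No root of $f$ has
absolute value $1$, so this solution is zero.
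\end{proof}

The function $m_R$ on the compact group $K_\R/R$ is invariant under
multiplication by $\pm\eta^n$. It is upper semicontinuous, being an infimum of
continuous functions. For $z\in K$ the infimum defining $m_R(z)$ is attained,
because the norms of the elements of $z+R$ are rational numbers with a common
denominator.

\subsection{Elements of small norm}
Every nonzero element of $K$ can be multiplied by a power of $\eta$ so that
$\eta<|U|\le1$. After this normalization, an element of small norm has small
coordinates $x$ and $w$.

\begin{lemma}\label{lem:reduce}
Assume that $\eta\le1/48$ and $|c|\eta\le1/8$. Let $z=(x,y,w)$ satisfy
\[
  \eta<|U|\le1,\qquad |x|\ge0.49,\qquad N(z)\le0.15\,\varepsilon h^2 .
\]
Then $|U|>1/3$, the numbers $U$ and $x$ have the same sign, $Q<h^2$, $|x|<1.2$,
and $|w|<0.7$.
\end{lemma}
\begin{proof}
We have $|r-1|<0.01$. Put $u=|U|$. By~\eqref{eq:norm} and~\eqref{eq:CS},
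$|U-rx|\le0.39\sqrt{\eta/u}$, and hence
\[
  u+0.39\sqrt{\eta/u}\ge r|x|>0.48 .
\]
The left side is a convex function of $u$. It is less than $0.44$ at $u=\eta$
and at $u=1/3$, so $u>1/3$. It follows that $|U-rx|<0.1$, which gives the
assertions about the sign and the size of $x$. Finally $Q<0.45h^2$, so
$|W|<0.671$ and $|w|\le|W|+\eta|x|<0.7$.
\end{proof}

\section{The class of \texorpdfstring{$\xi$}{xi}}\label{sec:xi}

Let $\ell\ge4$, $\theta=\sqrt[3]{\ell^3+1}$, and $\eta=\theta-\ell$. Then
$R=\Z[\theta]$, and
\begin{equation}\label{eq:pure}
  a=3\ell,\qquad b=3\ell^2=4\Delta,\qquad h^2=\tfrac34\theta^2,\qquad
  \varepsilon=\theta^2+\ell\theta+\ell^2 .
\end{equation}
Since $\varepsilon>3\ell\theta$ and $q=3\eta\theta/2$, we have
\begin{equation}\label{eq:sizes}
  \eta<\frac1{3\ell^2},\qquad 0<c\eta<q<\frac1{2\ell},\qquad
  0<\varepsilon-b=a\eta+\eta^2<\frac1\ell .
\end{equation}
In particular, Lemma~\ref{lem:reduce} is available.

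In this section and the next, $\ell$ is as in Theorem~\ref{thm:main}. Since
$9\mid\ell^3+1$ when $\ell\equiv2\pmod3$, we have $\ell\equiv1\pmod3$ and
$\ell\not\equiv3\pmod4$. Hence $\ell=4$ or $\ell\ge10$. Let $k_0=1$, $1/2$, or
$0$ according as $\ell\equiv0$, $1$, or $2\pmod4$. Then $Y_0=a/2+k_0$ is an
integer congruent to $a+1$ modulo $2$. Put
\[
  P_0=\tfrac12(-1,\,Y_0,\,1).
\]
Modulo $R$, this element is congruent to
\[
  \tfrac12(\eta^{-1}+a+1+\eta)
  =\tfrac12\bigl(\theta^2+(\ell+1)\theta+(\ell+1)^2\bigr),
\]
and therefore to $\xi$. Since $a+b$ is even,~\eqref{eq:orbit} shows that
$\xi+R$ is the class with $t_n\equiv1/2$ for all $n$. It is fixed by $\pm\eta$,
and its deviation and its labels are zero.

Let $-u_0$, $V_0$, $W_0$, $Q_0$ be the values of $U$, $V$, $W$, $Q$ at $P_0$.
Explicitly,
\[
  u_0=\frac{1-\eta(Y_0+\eta)}2,\qquad
  V_0=\frac{k_0}2+\frac{\eta(2c-1)}4,\qquad W_0=\frac{1+\eta}2 .
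\]
We have $\eta(Y_0+\eta)\le q+\eta<1/8+1/48$. Thus
\begin{equation}\label{eq:u0}
  \frac{41}{96}<u_0<\frac12,\qquad
  \frac{k_0}2<V_0<\frac{k_0}2+\frac1{4\ell}.
\end{equation}
If $4\mid\ell$, then $W_0<49/96$, $V_0<9/16$, and $h^2>12$. Otherwise
$\ell\ge10$, so $W_0<301/600$, $V_0<0.275$, and $h^2>75$. Consequently
\begin{equation}\label{eq:Q0}
  Q_0<0.29\,h^2\quad\text{if }4\mid\ell,\qquad
  Q_0<0.253\,h^2\quad\text{if }4\nmid\ell .
\end{equation}

\begin{proposition}\label{prop:xi}
We have $m_R(\xi)=N(P_0)$, and $64N(P_0)$ is the right side of~\eqref{eq:main}.
\end{proposition}
\begin{proof}
Let $G_-(Y)$ and $G_+(Y)$ be the signed norms of $\eta^{-1}-Y-\eta$ and
$\eta^{-1}+Y+\eta$. Expanding in the roots of $f$ gives
\begin{align*}
  G_-(Y)&=-Y^3+(a+b)Y^2-(ab+b-a+3)Y+(a+b)(b-a+2),\\
  G_+(Y)&=Y^3+(b-a)Y^2+(b-a-ab-3)Y+(a+1)^2+(b-1)^2 .
\end{align*}
Put $g=G_-(a/2)$, $D=\Delta-a+3$, and $E=b-a/2$. Then $0<D<b$, $0<E<b$, and
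\begin{align}
  G_-(a/2+k)&=g-Dk+Ek^2-k^3,\label{eq:Gminus}\\
  G_+(a/2-k)&=g+(a-4)\Delta+2-(\Delta-a-3)k+(b+a/2-k)k^2.\label{eq:Gplus}
\end{align}
By~\eqref{eq:pure}, $8g=18\ell^4-9\ell^3+12\ell^2+12\ell$. Since
$8N(P_0)=G_-(Y_0)$, taking $k=k_0$ in~\eqref{eq:Gminus} gives the stated value
of $N(P_0)$. It also shows that $G_-(Y_0)<g+b$.

Let $z=(x,Y/2,w)$ be an element of $\xi+R$ of least norm, normalized so that
$\eta<|U|\le1$ and $w>0$. Here $2x$ and $2w$ are odd integers and
$Y\equiv Y_0\pmod2$. By~\eqref{eq:u0} and~\eqref{eq:Q0},
$N(z)\le N(P_0)<0.15\,\varepsilon h^2$. Lemma~\ref{lem:reduce} now gives
$w=1/2$ and $x=\pm1/2$.

Suppose that $x=1/2$. Then $U>1/3$, so $8N(z)=G_+(Y)$ and
$Y>-\varepsilon/3-\eta>-b/2$. Write $Y=a/2-k$. The last term
of~\eqref{eq:Gplus} is at least $bk^2/2$. As $12\le a\le\Delta$, we have
$|\Delta-a-3|\le\Delta$, and hence
\[
  G_+(Y)\ge g+8\Delta-\Delta|k|+\frac{bk^2}2
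  \ge g+8\Delta-\frac{\Delta^2}{2b}>g+b>G_-(Y_0).
\]
This is impossible by the choice of $z$.

Therefore $x=-1/2$. Now $U<-1/3$, so $8N(z)=G_-(Y)$ and $Y<\varepsilon/3$.
Write $Y=a/2+k$ and $s=k+k_0$, and suppose that $k\ne k_0$. Then $|k-k_0|\ge2$,
and
\[
  \frac{G_-(Y)-G_-(Y_0)}{k-k_0}=-D+Es-(k^2+kk_0+k_0^2).
\]
If $k<k_0$, then $s\le0$ and the right side is negative. If $k>k_0$, then
$s\ge2$ and $E-s=b-Y-k_0>b/2$, so the right side is at least
$-D+s(E-s)>-D+b>0$. In both cases $G_-(Y)>G_-(Y_0)$, which is again impossible.
Hence $z=P_0$.
\end{proof}

\section{The other classes}\label{sec:others}

A single inequality covers every class, whether it is close to $\xi+R$ or far
from it.

\begin{proposition}\label{prop:others}
If $z\in K_\R$ has deviation $\delta$, then $m_R(z)\le(1-\delta/3)\,N(P_0)$.
\end{proposition}
\begin{proof}
Choose integers $n_i$ with $|\delta_{n_i+1}|\to\delta$, and pass to a
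subsequence along which $\eta^{n_i}z$ converges modulo $R$. The limit has
deviation $\delta$ and satisfies $|\delta_1|=\delta$. By upper semicontinuity,
its minimum is at least $m_R(z)$. Replacing $z$ by this limit or by its
negative, we may assume that $\delta_1=-\delta$.

By~\eqref{eq:orbit}, the class $z+R$ contains the point
\[
  (x,y,w)=\Bigl(-\frac12+\delta_0,\ \ \frac{Y_0}2+\delta_2-a\delta+j,\ \
  \frac12-\delta\Bigr)
\]
for every $j\in\Z$. At this point $V=V'+j$, where
\[
  V'=V_0+\delta_2-(a-c)\delta-c\eta\delta_0 .
\]
Put $\kappa=a/2+9/8$. Since $5\le a-c\le a/2$ and $c\eta<1/8$, we have
$V_0-\kappa\delta\le V'\le V_0$. Take the least $j\ge0$ for which $V\ge-1/2$.
Then $-1/2\le V\le\max\{V_0,1/2\}$. We estimate the two factors $|U|$ and $Q$
of~\eqref{eq:norm} at this point.

Since $j\ge0$, the bounds~\eqref{eq:sizes} and~\eqref{eq:u0} give
\[
  -U\le u_0+(1+\eta+a\eta+\eta^2)\delta\le u_0+\tfrac{61}{48}\delta
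  \le u_0(1+3\delta).
\]
In the other direction, $x\le-w\le0$ and $p>q>0$, so~\eqref{eq:U} gives
$U\le\eta V<u_0$. Hence
\begin{equation}\label{eq:Ubound}
  |U|\le u_0(1+3\delta).
\end{equation}

We claim that
\begin{equation}\label{eq:Qbound}
  Q\le Q_0\bigl(1-\tfrac{10}3\,\delta(1-\delta)\bigr).
\end{equation}
We have $0\le W\le W_0-(1-\eta)\delta$, and therefore
\begin{equation}\label{eq:Wloss}
  W_0^2-W^2\ge(1-\eta^2)\delta-(1-\eta)^2\delta^2\ge0.999\,\delta(1-\delta).
\end{equation}
If $4\mid\ell$, then $V_0>1/2$, so $V^2\le V_0^2$. The claim then follows
from~\eqref{eq:Wloss} and~\eqref{eq:Q0}, because $\frac{10}3\cdot0.29<0.999$.

If $4\nmid\ell$, then $0<V_0<1/2$ and $|V|=\|V'\|\le1/2$. If $|V|>V_0$, then
$V'<-V_0$, and so $|V|+V_0\le V_0-V'\le\kappa\delta$. Thus in all cases
\[
  V^2-V_0^2\le\min\Bigl\{\frac{\kappa\delta}2,\frac14\Bigr\}
  \le\frac{2\kappa}3\,\delta(1-\delta).
\]
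For the last step, use the first term of the minimum when $\delta\le1/4$ and
the second when $\delta\ge1/4$. Since $\ell\ge10$, we have
$2\kappa/3=\ell+3/4<0.144\,h^2$. Together with~\eqref{eq:Wloss}, this gives
$Q_0-Q\ge0.855\,h^2\delta(1-\delta)$. As $\frac{10}3\cdot0.253<0.855$, the
claim again follows from~\eqref{eq:Q0}.

Multiplying~\eqref{eq:Ubound} and~\eqref{eq:Qbound}, and using $\delta\le1/2$,
we obtain
\[
  \frac{m_R(z)}{N(P_0)}
  \le(1+3\delta)\bigl(1-\tfrac{10}3\delta(1-\delta)\bigr)
  =1-\frac\delta3-10\delta^2\Bigl(\frac23-\delta\Bigr)\le1-\frac\delta3 .
  \qedhere
\]
\end{proof}

\section{The fields with \texorpdfstring{$3\mid\ell$}{3 dividing l}}
\label{sec:three}

Now let $\ell$ be as in Theorem~\ref{thm:three}, and keep the notation
of~\eqref{eq:pure}. Then $\ell\ge6$ and $\ell^3+1\equiv1\pmod9$. By Dedekind's
description of the integers of a pure cubic field,
$\OK=R+\Z(1+\theta+\theta^2)/3$. In our coordinates,
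\begin{equation}\label{eq:OK}
  \OK=\Z^3+\Z\,\bigl(\tfrac13,\tfrac13,\tfrac13\bigr).
\end{equation}
The equation defining $\sigma$ is equivalent to
$(1-\sigma)^3=(1+\sigma)\sigma^2$. We denote this common value by $\mu$, so that
$0.219<\mu<0.22$.

\subsection{An extremal problem for sequences}

\begin{lemma}\label{lem:extremal}
For every real sequence $(t_n)_{n\in\Z}$ there are integers $n$ and $j$ with
\[
  \|t_n+j/3\|\,\|t_{n+1}+j/3\|^2\le\mu/27 .
\]
\end{lemma}
\begin{proof}
Put $s_n=\|3t_n\|\in[0,1/2]$. As $j$ runs through $0,1,2$, the number
$3\|t_n+j/3\|$ takes the values $s_n$, $1-s_n$, $1+s_n$ in some order. Suppose
that the assertion fails. Then for each $n$ we can match the three values at
$n$ with the three values at $n+1$ so that every matched pair $(v,v')$
satisfies $vv'^2>\mu$.

In particular $\frac32s_{n+1}^2>\mu$, so $s_n>0.38$ for all $n$. Hence
$s_ns_{n+1}^2\le(1-s_n)s_{n+1}^2<0.155<\mu$, and $s_{n+1}$ must be matched with
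$1+s_n$. The value $1-s_{n+1}$ is then matched with a value not exceeding
$1-s_n$. Thus
\[
  (1+s_n)s_{n+1}^2>(1+\sigma)\sigma^2,\qquad
  (1-s_n)(1-s_{n+1})^2>(1-\sigma)^3 .
\]
Put $d_n=s_n-\sigma$. The inequality of arithmetic and geometric means turns
these into
\[
  \frac{d_n}{1+\sigma}+\frac{2d_{n+1}}\sigma>0,\qquad d_n+2d_{n+1}<0 .
\]
Using the first inequality when $d_{n+1}\le0$ and the second when
$d_{n+1}\ge0$, we find that $|d_n|>2|d_{n+1}|$ for all $n$. So $|d_n|\to\infty$
as $n\to-\infty$, although $(d_n)$ is bounded. This is a contradiction.
\end{proof}

\subsection{The two bounds}

\begin{proposition}\label{prop:threeupper}
Uniformly for $z\in K_\R$, we have $m_{\OK}(z)<0.046\,\ell^4$ and
$m_{\OK}(z)\le\varepsilon h^2\bigl(\mu/27+O(1/\ell)\bigr)$.
\end{proposition}
\begin{proof}
By~\eqref{eq:OK}, the class $z+\OK$ has an element with $|w|\le1/6$,
$|x|\le1/2$, and $|V|\le1/2$. We have $\eta<1/108$, $q<1/12$, $p<1.001$, and
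$h^2>27$. Hence
\[
  |U|\le\frac p2+\frac q6+\frac\eta2<0.52,\qquad
  Q\le\frac14+h^2\Bigl(\frac16+\frac\eta2\Bigr)^2<0.0387\,h^2 .
\]
Since $\varepsilon h^2<9\theta^4/4<2.27\,\ell^4$, the first bound follows.

For the second, apply Lemma~\ref{lem:extremal} to the sequence $(t_n)$ of $z$.
For some $n$, the class $\eta^nz+\OK$ has an element with
$|x|,|w|,|V|\le1/2$ and $|x|w^2\le\mu/27$. By~\eqref{eq:U}
and~\eqref{eq:sizes}, this element satisfies $|U|=|x|+O(1/\ell)$ and
$Q=h^2(w^2+O(1/\ell^2))$.
\end{proof}

\begin{proposition}\label{prop:threelower}
There is a $\zeta\in K$ with
$m_{\OK}(\zeta)\ge\varepsilon h^2\bigl(\mu/27-O(1/\ell)\bigr)$.
\end{proposition}
\begin{proof}
We may assume that $\ell$ is large. Choose $t\in(b-a+2)^{-1}\Z$ with
$t=(1-\sigma)/3+O(1/\ell^2)$, and put $\zeta=t\,(1,\,1-a,\,-1)$. Then
\[
  \eta\zeta+\zeta=\bigl(0,\,(b-a+2)t,\,0\bigr)\in R .
\]
It therefore suffices to bound the norm of an element $(x,y,w)$ of $\zeta+\OK$
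with $\eta<|U|\le1$. For some $j\in\{0,1,2\}$ we have $x\equiv t+j/3$ and
$w\equiv-t+j/3\pmod 1$. Up to errors $O(1/\ell^2)$, the pair
$(3\|x\|,3\|w\|)$ is accordingly
\[
  (1-\sigma,\,1-\sigma),\qquad(1+\sigma,\,\sigma),\qquad\text{or}\qquad
  (\sigma,\,1+\sigma).
\]
So $|x|\ge1/8$ and $|x|w^2\ge\mu/27-O(1/\ell^2)$.

As $\mu/27<1/100$, we may assume that $|U|Q\le h^2/100$. Since $1<r<1.01$ and
$|U|>\eta$, the inequality~\eqref{eq:CS} gives $|U-rx|<0.101$. Hence $|U|>1/50$
and $Q<h^2/2$. In particular $x$ and $W$ are bounded. A second application
of~\eqref{eq:CS} gives $U=x+O(1/\ell)$, and we also have $W=w+O(1/\ell^2)$. Thus
\[
  |U|Q\ge h^2|U|W^2\ge h^2\bigl(\mu/27-O(1/\ell)\bigr).\qedhere
\]
\end{proof}

\section{Orders generated by a unit}\label{sec:general}

We return to the general polynomial $f$ and assume that $|a|\ge C$ and
$\Delta\ge C|a|$. In this section implied constants are absolute, and $C$ is
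taken sufficiently large in terms of them. Let $\tau=\pm1$ be the sign of $a$.
By~\eqref{eq:roots} we have $\varepsilon>c^2$ and $\varepsilon>h^2$, and
therefore
\begin{equation}\label{eq:general}
  \eta=O(a^{-2}),\quad |q|\le\frac3{|a|},\quad
  \tau q=\frac{|a|\eta}2+O(\eta^2),\quad
  \frac{|a|}{h^2}=O(1/C).
\end{equation}
Both $p$ and $b\eta$ are $1+O(\eta)$. Lemma~\ref{lem:reduce} is again
available.

\subsection{Reference points}
Let $\mathcal P$ be the finite set of points $P=\frac12(\alpha,Y,\beta)$ with
\[
  \alpha,\beta\in\{\pm1\},\qquad Y\in a+1+2\Z,\qquad |Y-\beta a/2|\le6 .
\]
It is closed under negation and under changing the sign of $\alpha$. Let $M_0$
be the least norm of a point of $\mathcal P$. For a class $z+R$ put
\[
  v_n=(\delta_n,\ \delta_{n+2}+a\delta_{n+1},\ \delta_{n+1}).
\]
By~\eqref{eq:orbit}, $P+v_n\in\eta^nz+R$ for every $P\in\mathcal P$ and every
$n\in\Z$.

\begin{lemma}\label{lem:reference}
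Let $P=\frac12(\alpha,Y,\beta)\in\mathcal P$.
\begin{enumerate}
\item[(a)] We have $\bigl|8N(P)/(\varepsilon h^2)-1\bigr|\le4/|a|$.
\item[(b)] If $\alpha\beta=\tau$, then $N(P)\ge(1+|a|\eta/2)M_0$.
\item[(c)] For a class of deviation $\delta\le10/|a|$ and for every $n$,
\[
  N(P+v_n)=N(P)\bigl(1+2\alpha\delta_n+4\beta\delta_{n+1}+O(\delta/C)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
At $P$ we have $V=\frac12(Y-\beta a/2)+O(1/C)=O(1)$. By~\eqref{eq:norm}
and~\eqref{eq:U},
\[
  \frac{8N(P)}{\varepsilon h^2}
  =(p+\alpha\beta q+2\alpha\eta V)
   \Bigl((1-\alpha\beta\eta)^2+\frac{4V^2}{h^2}\Bigr).
\]
Part (a) now follows from~\eqref{eq:general}.

Suppose that $\alpha\beta=\tau$, and let $P'$ be obtained from $P$ by changing
the sign of $\alpha$. This changes $V$ by $O(|a|\eta)$, and so it changes the
second factor above by $O(\eta)$. It decreases the first factor by
$|a|\eta+O(\eta)$. Both factors are $1+O(1/C)$, so
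$N(P)/N(P')=1+|a|\eta(1+O(1/C))$. This gives (b).

Adding $v_n$ to $P$ changes $U$ by $\delta_n+O(\delta/C)$, changes $W$ by
$\delta_{n+1}+O(\eta\delta)$, and changes $V$ by $O(|a|\delta)=O(1)$. At $P$ we
have $U=\alpha/2+O(1/C)$, $W=\beta/2+O(\eta)$, and $Q=h^2(1/4+O(1/C))$. So $|U|$
is multiplied by $1+2\alpha\delta_n+O(\delta/C)$. The change in $V^2$ is
$O(|a|\delta)=O(h^2\delta/C)$, and $\delta^2=O(\delta/C)$. So $Q$ is multiplied
by $1+4\beta\delta_{n+1}+O(\delta/C)$, and (c) follows.
\end{proof}

\subsection{The extremal classes}
Let $\lambda=0$ if $a+b$ is even and $\lambda=1/2$ if $a+b$ is odd, so that all
labels lie in $\lambda+\Z$. Put
\[
  \delta_*=\frac{\lambda}{b+|a|+1-\tau}=\lambda\eta\bigl(1+O(1/C)\bigr).
\]
Substituting $\delta_n=\tau^n\delta_*$ in~\eqref{eq:labels} gives
$e_n=\tau^n\lambda\in\lambda+\Z$. This sequence therefore belongs to a class
$\xi_*+R$, and $\xi_*\in K\setminus R$.

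\begin{proposition}\label{prop:genlower}
We have $m_R(\xi_*)\ge\bigl(1-(2\lambda+\frac12)\eta\bigr)M_0$.
\end{proposition}
\begin{proof}
Take an element of $\xi_*+R$ of least norm, and multiply it by the power
$\eta^n$ for which $\eta<|U|\le1$. Call the result $(x,y,w)$. We have
$|x|\ge1/2-\delta_*\ge0.49$. By Lemma~\ref{lem:reference}(a) and (c), the norm
is at most $0.15\,\varepsilon h^2$. Lemma~\ref{lem:reduce} shows that
$|U|>1/3$, that $Q<h^2$, and that
\[
  x=\alpha/2+\delta_n,\qquad w=\beta/2+\delta_{n+1}
\]
for some signs $\alpha$ and $\beta$.

If $|V|>2$, then changing $y$ by a suitable $\pm1$ lowers $Q$ by more than $3$.
It thus multiplies $Q$ by less than $1-3/h^2<1-3\eta$, while it multiplies
$|U|$ by less than $1+3\eta$. This contradicts minimality. Hence $|V|\le2$, and
it follows that $(x,y,w)=P+v_n$ with
$P=\frac12(\alpha,Y,\beta)\in\mathcal P$.

If $\alpha\beta=\tau$, then Lemma~\ref{lem:reference}(b) and (c) give
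$N(P+v_n)\ge(1+|a|\eta/2)(1-7\delta_*)M_0\ge M_0$. If $\alpha\beta=-\tau$, then
$2\alpha\delta_n+4\beta\delta_{n+1}=\pm2\delta_*$, and part (c) gives
$N(P+v_n)\ge(1-2\lambda\eta-O(\eta/C))M_0$.
\end{proof}

\begin{proposition}\label{prop:genupper}
If $z\in K_\R$ and $z\notin\pm\xi_*+R$, then
$m_R(z)\le\bigl(1-(2\lambda+1)\eta\bigr)M_0$.
\end{proposition}
\begin{proof}
Suppose first that the deviation $\delta$ exceeds $10/|a|$. Then some class
$\eta^nz+R$ has an element with $|x|\le1/2$, $|w|\le1/2-10/|a|$, and
$|V|\le1/2$. By~\eqref{eq:general}, this element satisfies
\[
  2|U|\le p+|q|+\eta\le1+\frac4{|a|},\qquad
  \frac{4Q}{h^2}\le\Bigl(1-\frac{20}{|a|}+\eta\Bigr)^2+\frac1{h^2}
  \le1-\frac{30}{|a|}.
\]
Lemma~\ref{lem:reference}(a) gives $m_R(z)\le(1-22/|a|)M_0\le(1-2\eta)M_0$,
which suffices.

Now suppose that $\delta\le10/|a|$. Let
\[
  \Lambda=\sup_n|2e_{n+1}-\tau e_n| .
\]
Then $\Lambda\in\lambda+\Z$, and $\sup_n|e_n|\le\Lambda$ by the triangle
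inequality. If $\Lambda=\lambda$, then $|e_n|=\lambda$ and $e_{n+1}=\tau e_n$
for all $n$. By Lemma~\ref{lem:labels}, this would force $z\in\pm\xi_*+R$. Hence
$\Lambda\ge\lambda+1$.

From~\eqref{eq:labels} and~\eqref{eq:general} we get
$\delta_n=\eta e_n+O(\delta/C)$. Thus $\delta=O(\eta\Lambda)$, and
\[
  \sup_n|2\delta_{n+1}-\tau\delta_n|=\eta\Lambda\bigl(1+O(1/C)\bigr).
\]
Let $P\in\mathcal P$ have norm $M_0$. By Lemma~\ref{lem:reference}(b), it
satisfies $\alpha\beta=-\tau$. Applying part (c) to $P$ and to $-P$, for all
$n$, we obtain
\[
  \frac{m_R(z)}{M_0}
  \le1-2\sup_n|2\delta_{n+1}-\tau\delta_n|+O(\delta/C)
  =1-2\eta\Lambda\bigl(1+O(1/C)\bigr).
\]
Since $\Lambda\ge\lambda+1$, the right side is at most $1-(2\lambda+1)\eta$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integer $\ell^3+1$ is squarefree and congruent to $2$ modulo $9$, so
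$\OK=\Z[\theta]=R$. Propositions~\ref{prop:xi} and~\ref{prop:others} give
$M(K)=m_R(\xi)=N(P_0)$, and this is~\eqref{eq:main}.

Let $z\notin\xi+R$. Its labels are integers, because $a+b$ is even. By
Lemma~\ref{lem:labels} they are not all zero. So~\eqref{eq:labels} gives
$1\le(a+b+2)\delta=(3\ell^2+3\ell+2)\delta$. Proposition~\ref{prop:others} now
yields the stated bound for $m_{\OK}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By~\eqref{eq:pure} and~\eqref{eq:sizes}, $\varepsilon h^2=9\ell^4/4+O(\ell)$.
Both assertions now follow from Propositions~\ref{prop:threeupper}
and~\ref{prop:threelower}, since $\frac94\cdot\frac{\mu}{27}=(1-\sigma)^3/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Propositions~\ref{prop:genlower} and~\ref{prop:genupper}, every class other
than $\pm\xi_*+R$ has minimum at most $m_R(\xi_*)-\eta M_0/2$. So
$M(R)=m_R(\xi_*)$, and this value is isolated. It is the absolute norm of an
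element of $K$, and hence it is rational. The classes $\xi_*+R$ and $-\xi_*+R$
coincide if and only if $\delta_*=0$, that is, if and only if $a+b$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
A complex cubic unit $\varepsilon>1$ has norm $1$, so the minimal polynomial of
$\eta=\varepsilon^{-1}$ has the form $f$. By~\eqref{eq:roots},
$|c|<\sqrt\varepsilon$. Hence $|a\eta|<3$, $|b-\varepsilon|<4$, and $\Delta>-3$.
If $\varepsilon\le B$, then $a=O(\sqrt B)$ and $b=O(B)$, which leaves
$O(B^{3/2})$ pairs $(a,b)$. Among them, $O(B)$ have $|a|<C$, and $O(B)$ have
$-3<\Delta<C|a|$. Theorem~\ref{thm:general} applies to all the others.

Conversely, let $|a|\ge C$, $\Delta\ge C|a|$, and $b\le B-4$. Since
$f(0)<0<f(1)$, the polynomial $f$ has a root $\eta\in(0,1)$, and
$\eta=(\eta^2+a\eta+b)^{-1}\le1/\Delta$. The discriminant of $f/(X-\eta)$ is
$-4\Delta-2a\eta-3\eta^2$, which is negative. So $\eta^{-1}$ is a complex cubic
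unit in $(1,B]$. For large $B$, the number of these pairs is at least a
positive constant times $B^{3/2}$.
\end{proof}

\section{Open problems}\label{sec:questions}

Theorem~\ref{thm:three} gives only the leading term of $M(K)$. The class in
Proposition~\ref{prop:threelower} comes from a rational approximation to
$(1-\sigma)/3$ with denominator $3\ell^2-3\ell+2$, and we have not shown that
it is extremal.

\begin{question}
What is the exact value of $M(K)$ in Theorem~\ref{thm:three}? Is it always
attained on a class whose orbit under $\theta-\ell$ has bounded length?
\end{question}

The hypothesis $\Delta\ge C|a|$ makes the change in $V^2$ negligible in
Lemma~\ref{lem:reference}(c). Without it, the loss caused by moving $t_n$ away
from $1/2$ may be recovered through $V$.

\begin{question}
Is $M(\Z[\varepsilon])$ rational and isolated for the $O(B)$ units that
Corollary~\ref{cor:density} leaves out?
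\end{question}

\end{document}
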